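\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\per}{\operatorname{per}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Short Proof of the Sharp Permanent Bound\\
for Stochastic Matrices of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(1\leq k\leq n\) and \(n=qk+s\) with \(0\leq s<k\). Lavi proved that
every stochastic \(n\times n\) matrix \(A\) of rank at most \(k\) satisfies
\[
 \per A\leq
 \left(\frac{q!}{q^q}\right)^{k-s}
 \left(\frac{(q+1)!}{(q+1)^{q+1}}\right)^s,
\]
and that, up to row and column permutations, the only maximizer is a direct
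sum of \(k\) constant square blocks of nearly equal sizes. We give a short,
self-contained proof of both statements. Its tools are Cramer's rule,
expansion along a column, and the AM--GM inequality.
\end{abstract}

\section{Introduction and main theorem}

We study the permanent
\[
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)}
\]
of a nonnegative \(n\times n\) matrix \(A=(a_{ij})\). Denote the row sums of
\(A\) by \(r_i\) and its column sums by \(c_j\). The matrix is \textbf{row
stochastic} if every \(r_i\) is one, \textbf{column stochastic} if every
\(c_j\) is one, and \textbf{doubly stochastic} if both conditions hold. Set
\(R(A)=\prod_i r_i\) and \(C(A)=\prod_j c_j\). When these products are
positive, \(A^r\) and \(A^c\) are the matrices with entries \(a_{ij}/r_i\)
and \(a_{ij}/c_j\), respectively.

Let \(J_t\) be the \(t\times t\) matrix all of whose entries are \(1/t\). For
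\(1\leq k\leq n\), there is a unique partition
\(\rho_{n,k}=(t_1,\ldots,t_k)\) of \(n\) into \(k\) positive parts that
differ by at most one. If \(n=qk+s\) with \(0\leq s<k\), it has \(s\) parts
\(q+1\) and \(k-s\) parts \(q\). A \textbf{balanced block matrix} is a matrix
\[
 P\,(J_{t_1}\oplus\cdots\oplus J_{t_k})\,Q, \tag{1.1}
\]
where \(P\) and \(Q\) are permutation matrices. Such a matrix is doubly
stochastic of rank \(k\), and its permanent is
\[
 C_{n,k}=\prod_{t\in\rho_{n,k}}\frac{t!}{t^t}. \tag{1.2}
\]

Lavi conjectured the following theorem in \cite{lavi2018} and proved it in
\cite{lavi-per}.

\begin{theorem}
Suppose that \(1\leq k\leq n\) and that \(A\) is a nonnegative \(n\times n\)
matrix of rank at most \(k\).

\par\smallskip
\noindent\textup{1.}\enspace For row-stochastic or column-stochastic \(A\),
\[
 \boxed{\per A\leq C_{n,k},} \tag{1.3}
\]
with equality if and only if \(A\) has the form \textup{(1.1)}.

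\par\smallskip
\noindent\textup{2.}\enspace With no condition on the row and column sums,
\[
 \boxed{\per A\leq C_{n,k}\min\{R(A),C(A)\}.} \tag{1.4}
\]
This is an equality whenever \(A\) has a zero row or column. For
\(0<R(A)\leq C(A)\), it is an equality if and only if \(A^r\) has the form
\textup{(1.1)}. For \(0<C(A)\leq R(A)\), it is an equality if and only if
\(A^c\) has that form. In particular, the conditions on \(A^r\) and \(A^c\)
are equivalent when \(R(A)=C(A)>0\).
\end{theorem}

For instance, the bound in (1.3) is \(2^{k-n}\) when \(k>n/2\), and a
singular stochastic matrix has permanent at most \(1/2\).

An early bound in terms of rank, \(\per A\leq\sqrt{(\rank A)/n}\) for doubly
stochastic \(A\), is due to Marcus and Minc \cite{marcusminc1965}. We know of
two proofs of the sharp bound. The original one \cite{lavi-per} passes to a
doubly stochastic matrix by Sinkhorn--Knopp scaling, finds a row with small
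entries by Tverberg's theorem and linear-programming duality, and expands
along that row. Its classification of equality uses a strict form of the
scaling reduction and the row space of a rescaled minor. The second proof
\cite[Theorem~5.2]{lavi-pack} runs the induction from a column with small
entries. That column comes from a vector packing theorem, proved by
maximizing a determinant over all signed partitions of the columns. The
second proof covers complex matrices, but it does not give the equality
cases.

Our proof has three steps and quotes none of these results. Section 2 finds
a column with entries at most \(1/\lceil n/k\rceil\) by repeatedly removing a
basis of maximal determinant. Section 3 expands along this column and obtains
the inequality. Section 4 reads the equality cases from the same expansion:
the rows meeting the column must be identical, and transposition then
exhibits a block \(J_{\lceil n/k\rceil}\).

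The argument of Section 4 is the main new contribution. For the inequality
alone, the saving over \cite{lavi-pack} is that the one-paragraph proof of
Lemma 2.2 replaces the packing theorem; the inductive scheme of Section 3 is
Lavi's \cite{lavi-per,lavi-pack}. We claim no priority for the individual
tools. Lemma 2.2 follows from \cite[Corollary~3.1]{lavi-pack}, whose real
case is identified there with a signed-sum theorem of Ambrus and Grundbacher.
(We know their theorem only through that account.) The maximal-determinant
choice goes back to Auerbach, and the form used here is the barycentric
spanner of Awerbuch and Kleinberg \cite[Proposition~2.2]{ak2008}. Lemma 3.1
is a version of \cite[Lemma~4.1]{lavi-per} with no constraint on the sum of
the coordinates; for such extremal problems see also Hoeffding
\cite{hoeffding1956}. Applying AM--GM to column sums, as in Lemma 4.1, is a
device used for diagonal products in \cite{lavi-diag}.

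\section{Normalization and a small column}

\subsection{Normalization}

Both sides of (1.4) are zero if \(A\) has a zero row or column. For any other
\(A\), the stochastic matrices \(A^r\) and \(A^c\) have the same rank as
\(A\), and
\[
 \per A=R(A)\per A^r=C(A)\per A^c. \tag{2.1}
\]
Hence (1.3) implies (1.4), and the equality cases of (1.3) give those stated
for (1.4). Moreover, transposition preserves the permanent, the rank, and the
form (1.1). It is therefore enough to prove part 1 of Theorem 1.1 on the set
\[
 \mathcal M_{n,k}
 =\{A:\ A\text{ is }n\times n\text{ and row stochastic},\ \rank A\leq k\}.
\]
The case \(n=k\), where \(C_{n,k}=1\), is the following familiar fact.

\begin{lemma}
A row-stochastic square matrix has permanent at most one, and only
permutation matrices attain this value.
\end{lemma}

\begin{proof}
The expansion of \(1=\prod_i\sum_j a_{ij}\) consists of \(\per A\) and
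further nonnegative terms. One of those further terms is positive if some
column has two positive entries. So \(\per A=1\) forces the \(n\) rows to
have disjoint nonempty supports, and each row is then a different coordinate
vector.
\end{proof}

\subsection{A small column}

Inequalities between vectors are meant coordinatewise.

\begin{lemma}
Let \(m\) and \(k\) be positive integers, and let \(v_1,\ldots,v_N\) be
nonnegative vectors spanning a space of dimension at most \(k\). If
\(N>(m-1)k\), then for some \(j\),
\[
 \boxed{m\,v_j\leq v_1+\cdots+v_N.} \tag{2.2}
\]
\end{lemma}

\begin{proof}
We induct on \(m\). The claim is clear if \(m=1\) or all the vectors are
zero. Otherwise fix coordinates on their span, and choose among them a basis
\((v_\ell)_{\ell\in I}\) whose determinant has the largest absolute value.
More than \((m-2)k\) indices lie outside \(I\), so by induction one of them,
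\(j\), satisfies
\[
 (m-1)\,v_j\leq\sum_{\ell\notin I}v_\ell.
\]
Write \(v_j=\sum_{\ell\in I}\alpha_\ell v_\ell\). By Cramer's rule, putting
\(v_j\) in place of \(v_\ell\) multiplies the determinant by \(\alpha_\ell\).
Maximality gives \(|\alpha_\ell|\leq1\), and therefore
\[
 v_j\leq\sum_{\ell\in I}v_\ell.
\]
Add the two inequalities.
\end{proof}

For \(n>k\), we write from now on
\[
 m=\left\lceil\frac nk\right\rceil\geq2,
\]
and we call a column \textbf{small} if its entries are all at most \(1/m\).
The columns of a row-stochastic matrix add up to the all-ones vector, and
\(n>(m-1)k\). By Lemma 2.2, every matrix in \(\mathcal M_{n,k}\) has a small
column.

\section{Column induction and the sharp value}

Let \(n>k\). The largest part of \(\rho_{n,k}\) is \(m\), and lowering it to
\(m-1\) gives \(\rho_{n-1,k}\). So (1.2) yields
\[
 C_{n,k}=\left(1-\frac1m\right)^{m-1}C_{n-1,k}. \tag{3.1}
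\]
The next lemma accounts for this factor.

\begin{lemma}
Let \(m\geq2\) be an integer and \(x\in[0,1/m]^n\). Then
\[
 H(x):=\sum_{i=1}^n x_i\prod_{\ell\ne i}(1-x_\ell)
 \leq\left(1-\frac1m\right)^{m-1}, \tag{3.2}
\]
and the inequality is strict if \(x\) has more than \(m\) positive
coordinates.
\end{lemma}

\begin{proof}
At a vertex of the cube with \(t\) positive coordinates, \(H\) takes the
value \(h(t)=\frac tm(1-\frac1m)^{t-1}\). Since
\[
 h(t+1)-h(t)=\frac{m-1-t}{m^2}\left(1-\frac1m\right)^{t-1},
\]
we have \(h(t)\leq h(m)=(1-1/m)^{m-1}\) for every integer \(t\geq0\),
strictly when \(t>m\). As \(H\) is affine in each coordinate, it is an
average of its vertex values:
\[
 H(x)=\sum_{S\subseteq\{1,\ldots,n\}}h(|S|)
 \prod_{i\in S}mx_i\prod_{i\notin S}(1-mx_i).
\]
The weights are nonnegative and sum to one, and the weight of
\(S=\{i:x_i>0\}\) is positive. Both assertions follow.
\end{proof}

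\begin{proof}[Proof of the inequality in Theorem~1.1]
We use induction on \(n\) with \(k\) fixed, starting from Lemma 2.1 at
\(n=k\). Let \(n>k\), let \(A\in\mathcal M_{n,k}\), and let \(x\) be any
small column of \(A\). Delete this column and divide each row \(\ell\) by
\(1-x_\ell>0\). The result is an \(n\times(n-1)\) matrix \(B\) with row sums
one and rank at most \(k\). Removing its row \(i\) leaves a matrix
\(B_i\in\mathcal M_{n-1,k}\). Expansion along \(x\), the induction
hypothesis, (3.2), and (3.1) give
\[
 \per A=\sum_{i=1}^n x_i\prod_{\ell\ne i}(1-x_\ell)\,\per B_i
 \leq C_{n-1,k}\,H(x)\leq C_{n,k}. \tag{3.3}
\]
This proves (1.3), and (1.4) follows by Section 2.1.
\end{proof}

\section{Equality cases}

Call \(A\in\mathcal M_{n,k}\) \textbf{extremal} if \(\per A=C_{n,k}\).
Balanced block matrices are extremal, and we must show that there are no
others.

\begin{lemma}
An extremal matrix is doubly stochastic. In particular, its transpose is
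extremal.
\end{lemma}

\begin{proof}
By (1.4), the column sums satisfy \(\prod_jc_j\geq1\). They also satisfy
\(\sum_jc_j=n\), so AM--GM forces each of them to be one.
\end{proof}

\begin{lemma}
Let \(n>k\), and let \(x\) be a small column of an extremal matrix
\(A\in\mathcal M_{n,k}\). Then \(x\) equals \(1/m\) on a set \(S\) of \(m\)
indices and vanishes elsewhere. The rows of \(A\) indexed by \(S\) are
identical.
\end{lemma}

\begin{proof}
Both inequalities in (3.3) are equalities. By Lemma 3.1, the set
\(S=\{i:x_i>0\}\) has at most \(m\) elements. The entries of \(x\) are at
most \(1/m\) and sum to one by Lemma 4.1. Hence \(|S|=m\), and \(x_i=1/m\)
on \(S\).

For \(i\in S\), the coefficient of \(\per B_i\) in (3.3) is positive, so
\(B_i\) is extremal. By Lemma 4.1 again, the rows of \(B_i\) add up to
\((1,\ldots,1)\). In terms of the rows \(b_1,\ldots,b_n\) of \(B\), this
reads
\[
 b_i=(b_1+\cdots+b_n)-(1,\ldots,1)\qquad(i\in S). \tag{4.1}
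\]
The right side does not depend on \(i\). Row \(i\) of \(A\) is determined by
\(b_i\) and \(x_i\), so it is the same for all \(i\in S\).
\end{proof}

\begin{theorem}
Every extremal matrix in \(\mathcal M_{n,k}\) has the form \textup{(1.1)}.
\end{theorem}

\begin{proof}
We induct on \(k\). Lemma 2.1 covers \(n=k\), so let \(A\) be extremal with
\(n>k\). It has a small column, and Lemma 4.2 provides \(m\) identical rows,
indexed by a set \(S\). Since the column sums of \(A\) are one, the entries
of this repeated row are at most \(1/m\). It is thus a small column of the
extremal matrix \(A^{\mathsf T}\). Applying Lemma 4.2 to \(A^{\mathsf T}\)
shows that it equals \(1/m\) on a set \(T\) of \(m\) indices.

The submatrix of \(A\) on \(S\times T\) is therefore \(J_m\), and it exhausts
the sums of its rows and columns. If \(k=1\), then \(m=n\) and \(A=J_n\). If
\(k\geq2\), then after permuting rows and columns,
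\[
 A=J_m\oplus A', \tag{4.2}
\]
where \(A'\) is row stochastic of rank at most \(k-1\). Removing the part
\(m\) from \(\rho_{n,k}\) leaves \(\rho_{n-m,k-1}\). Consequently
\(A'\in\mathcal M_{n-m,k-1}\) and
\[
 \per A'=\frac{C_{n,k}}{m!/m^m}=C_{n-m,k-1}.
\]
By induction \(A'\) is a balanced block matrix for \((n-m,k-1)\), so \(A\) is
one for \((n,k)\).
\end{proof}

Together with Section 2.1, this completes the proof of Theorem 1.1.

\begin{remark}
The same proof settles the complex equality cases, which \cite{lavi-pack}
leaves unclassified. Let \(A\) be a complex \(n\times n\) matrix of rank at
most \(k\) whose entrywise modulus \(|A|\) is row stochastic. For complex
vectors, the proof of Lemma 2.2 gives \(m|v_j|\leq\sum_\ell|v_\ell|\).
Elsewhere we used only that rank does not increase under transposition or
under deleting, scaling, and permuting rows and columns, and that it is
additive over direct sums. The argument therefore applies with each rank
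condition placed on the complex matrix and every other condition on its
modulus. It gives \(\per|A|\leq C_{n,k}\), with equality if and only if
\(|A|\) has the form (1.1). In that case each of the \(k\) nonzero blocks of
\(A\) has rank one. The maximizers are thus the matrices \(DME\), where \(M\)
is a balanced block matrix and \(D,E\) are diagonal unitary matrices.
\end{remark}

\end{document}
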